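\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\Li}{\operatorname{Li}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\MZV}{{\rm MZV}}

\begin{document}

\title[Triangles and Weights]{On Triangles and the Weights of Feynman Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Splitting a triangle in a primitive $\phi^4$ graph is conjectured to raise the
weight of its period by exactly two. We give graphs with period
$(6\zeta(3))^{n-1}$ for which a single splitting produces a nonzero leading term
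of weight $4n-7$. Granting the standard conjecture which makes weights well
defined, this disproves the double triangle conjecture, with an unbounded error.
We also find $\zeta(3)^2$ in periods of primitive graphs of every loop order
$\ge 5$.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Since the calculations of Broadhurst and Kreimer \cite{BK}, one has wanted to
read off from a primitive divergent graph what kind of number its period is. The
first invariant to predict is the weight. Wheels and zig-zag graphs with $\ell$
loops give rational multiples of $\zeta(2\ell-3)$ (see \cite{BS3} for the
zig-zags). Both families grow by adding triangles, and Bloch, Esnault and Kreimer
suggested in \cite[\S13]{BEK} that triangles raise the weight in steps of two
quite generally.

Schnetz made a precise conjecture of this kind \cite[\S2]{S1}. If the highest
weight in the period of a graph with $\ell$ loops is $2\ell-3-\delta$, call
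$\delta$ the {\it weight drop}. The {\it double triangle conjecture} says that
$\delta$ is unchanged when two adjacent triangles in a $\phi^4$ graph are reduced
to one. Together with the product formula, it would reduce the question of
weights to the {\it ancestors}, the graphs which admit no further reduction.
Brown and Yeats \cite{BY} showed, in terms of denominator reduction, that the
operation preserves the existence of a weight drop. It also preserves the $c_2$
invariant \cite{BS1}. Ancestors organize the data through eleven loops and the
conjectures of Panzer and Schnetz \cite{PS}.

We will show that the size of the weight drop is not preserved. Let
$\sZ_w\subset\C$ be the $\Q$-span of the convergent integrals
\[
\int_{0<t_1<\dots<t_w<1}\ \prod_{j=1}^w\frac{dt_j}{t_j-a_j},\qquad
a_j\in\{0,\pm1,\pm i\},
\]
and put $\sZ_{\le w}=\sum_{r\le w}\sZ_r$. The space $\sZ_w$ contains the
alternating Euler sums of weight $w$, and in particular the span $\MZV_w$ of the
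multiple zeta values of weight $w$. In section \ref{graphs} we define primitive
$\phi^4$ graphs $C_n$, $H_n$, $G_n$ with $2n-2$, $2n-1$, $2n$ loops. Write $P$
for the period.

\begin{thm}\label{main}
Let $n\ge5$. One double triangle reduction takes $G_n$ to $H_n$, and
\begin{gather*}
P(H_n)=(6\zeta(3))^{n-1},\qquad 0<P(C_n)\in i^n\sZ_{4n-7},\\
P(G_n)-16\,P(C_n)\in i^n\sZ_{\le 4n-9}+\sZ_{\le 3n-1}.
\end{gather*}
\end{thm}

The theorem is unconditional. To speak of {\it the} weight of a number one needs
a transcendence hypothesis, which is implicit in the double triangle conjecture
itself. We use
\begin{equation}\label{W}
\text{the sum }\textstyle\sum_{w\ge0}(\sZ_w+i\sZ_w)\text{ is direct.}
\end{equation}
This follows from the period conjecture for mixed Tate motives over $\Q(i)$
(cf.\ \cite{De}). The period conjecture is also the standing assumption in
\cite{PS}.

\begin{cor}\label{maincor}
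Assume \eqref{W}.
\begin{itemize}
\item[(i)] For $n\ge7$ the weight drop of $G_n$ is $4$, while that of $H_n$ is
$n-2$. Thus the double triangle conjecture fails at $14$ loops, and one triangle
can raise the weight by an arbitrarily large amount.
\item[(ii)] For odd $n\ge5$, $P(G_n)$ is not a rational linear combination of
multiple zeta values or Euler sums, although the ancestor of $G_n$ consists of
copies of $K_5$. The first case has $10$ loops.
\item[(iii)] The number of different weights in $P(G_n)$ tends to infinity with
$n$.
\end{itemize}
\end{cor}

Our second result concerns the lowest weight. The conjectural list of $\phi^4$
periods of small weight in \cite{PS} rests on the expectation that large graphs
do not contribute in small weight. For the primitive graphs of \cite{BEK}, where
the valence is unrestricted, no such principle holds.

\begin{thm}\label{low}
For $L\ge1$ there is a primitive divergent graph $\Gamma_L$ with $L+4$ loops,
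obtained from $\Gamma_1$ by splitting triangles, such that
\[
P(\Gamma_L)\in\frac{(-1)^{L-1}}{L}\binom{2L-2}{L-1}\,36\,\zeta(3)^2+
\sum_{w=7}^{2L+4}\MZV_w .
\]
\end{thm}

Sections \ref{abel} and \ref{spectral} express $P(C_n)$ and $P(G_n)$ as spectral
integrals. Formulas of this type come from harmonic analysis on the conformal
group \cite{Do}. They were applied to fishnet graphs by Gromov, Kazakov and
Korchemsky \cite{GKK}, where both of the eigenvalues we need appear, and to
zig-zag graphs in \cite{DIS}. We give a direct proof which uses only classical
Fourier analysis. Sections \ref{roots} and \ref{weight} determine the weights.
The main point is that the leading term of $P(G_n)$ comes from a different point
of the spectral plane than the period of its ancestor. Section \ref{wheels}
proves Theorem \ref{low}, and section \ref{beyond} says what remains open.

\section{Graphs and Triangles}\label{graphs}

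A connected $4$-regular graph $G$ is {\it completed primitive} if every edge cut
with at least two vertices on each side has at least six edges. Deleting a vertex
then gives a primitive divergent graph $\Gamma$ with $\#V(G)-2$ loops. We refer
to this as the loop number of $G$. The period
$P(\Gamma)=\int\Omega/\Psi_\Gamma^2$ of \cite{BEK} equals
\begin{equation}\label{position}
P(G)=\int\prod_v\frac{d^4x_v}{\pi^2}\prod_{uv\in E(G)}\frac1{|x_u-x_v|^2}.
\end{equation}
Here any three vertices are fixed at $0$, at a unit vector $e\in\R^4$, and at
$\infty$. The edges at $\infty$ are omitted, and the other vertices are
integrated. The result is independent of the choices \cite[\S2]{S1}.

We need two operations. If two completed primitive graphs are glued along a
triangle and its three edges are deleted, the resulting {\it product} is
completed primitive, and the periods multiply \cite[Theorem 2.10]{S1}. Suppose
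next that an edge $uv$ lies in exactly two triangles $uvp$, $uvq$, and let $r$ be
the fourth neighbour of $u$. The {\it double triangle reduction} deletes $u$ and
adds the edges $pq$ and $vr$. The reduced graph is completed primitive if and
only if the original graph is \cite{BS2}.

Let $A_j=\{a_j,b_j\}$ be disjoint pairs of vertices. To {\it join} two pairs is
to add all four edges between them.
\begin{itemize}
\item $C_n$ consists of $A_1,\dots,A_n$, with cyclically consecutive pairs
joined.
\item $G_n$ consists of $A_0,\dots,A_n$, with $A_{j-1}$ joined to $A_j$ for
$1\le j\le n$, and the four further edges $a_0b_0$, $a_nb_n$, $a_0a_n$, $b_0b_n$.
\item $H_n$ consists of $A_1,\dots,A_n$, with $A_{j-1}$ joined to $A_j$ for
$2\le j\le n$, the edges $a_1b_1$, $a_nb_n$, and a vertex $a_0$ adjacent to all
of $A_1\cup A_n$.
\end{itemize}

\begin{lem}\label{comb}
For $n\ge3$ these graphs are completed primitive, $H_n$ is a double triangle
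reduction of $G_n$, and $P(H_n)=(6\zeta(3))^{n-1}$.
\end{lem}
\begin{proof}
We have $H_2=K_5$, the completion of the wheel with three spokes, whose period is
$6\zeta(3)$. The graph $H_n$ is the product of $H_{n-1}$ and $K_5$ along
$a_0a_{n-1}b_{n-1}$. In $G_n$ the edge $a_0b_0$ lies in exactly two triangles,
with third vertices $a_1$ and $b_1$. Deleting $b_0$ and adding $a_1b_1$ and
$a_0b_n$ gives $H_n$.

For a set $S$ of vertices of $C_n$ put $\epsilon_j=\#(S\cap A_j)-1$. The cut
defined by $S$ has $2\sum_j(1-\epsilon_j\epsilon_{j+1})$ edges. If this number is
positive and less than $6$, then exactly one $\epsilon_j$ vanishes and the others
are equal. So $S$ or its complement is a single vertex.
\end{proof}

\section{Chains of Pairs}\label{abel}

Let $\xi=(x_1,x_2)$ and $\eta=(x_3,x_4)$ be pairs of points of $\R^4$, and write
$x_{ij}=|x_i-x_j|$. Their cross ratio $z\in\C$ is defined up to conjugation by
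\[
|z|=\frac{x_{13}x_{24}}{x_{12}x_{34}},\qquad
|z-1|=\frac{x_{14}x_{23}}{x_{12}x_{34}} .
\]
Put $y=\Im z$. A {\it kernel} is a nonnegative conformally invariant function
$f(\xi,\eta)$, that is, a function $f(z)=f(\bar z)\ge0$. Define
\begin{gather*}
(f*f')(\xi,\eta)=\int f(\xi,(x_5,x_6))\,f'((x_5,x_6),\eta)\,
\frac{d^4x_5\,d^4x_6}{\pi^4x_{56}^8},\\
\langle f,f'\rangle=\frac2\pi\int_\C ff'\,y^2\,d^2z .
\end{gather*}
The measure in the first line is conformally invariant, so $f*f'$ is a kernel.
Let
\[
k=|z(z-1)|^{-2},\qquad q=|z|^{-2},\qquad k_j=k*\dots*k\quad(j\text{ factors}).
\]
A join contributes $k/(x_{12}x_{34})^4$ to the integrand \eqref{position}. The
four further edges of $G_n$ contribute $q/(x_{12}x_{34})^4$. Fix $x_2=\infty$,
$x_3=0$, $x_4=e$. The image of $d^4x_1/\pi^2$ on the $z$-plane is
$2y^2d^2z/\pi$, so
\begin{equation}\label{pairing}
P(C_{j+j'})=\langle k_j,k_{j'}\rangle,\qquad P(G_n)=\langle k_n,q\rangle .
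\end{equation}

To diagonalize $*$ we integrate over translations. For $a,b\in\R^4\setminus0$ put
\[
Af(a,b)=\frac1{\pi^2|a|^2|b|^2}\int
f\Big(\big(\tfrac a2,-\tfrac a2\big),\big(t+\tfrac b2,t-\tfrac b2\big)\Big)d^4t .
\]
This depends only on $\rho=\log(|b|/|a|)$ and on the angle $\theta$ between $a$
and $b$. Tonelli's theorem gives
\[
A(f*f')(a,b)=\int Af(a,a')\,Af'(a',b)\,\frac{d^4a'}{\pi^2|a'|^4}.
\]
This is convolution of class functions on the group $\R\times SU(2)$ of nonzero
quaternions. Write $F_f(\rho,\theta)=\sin\theta\cdot Af$, and let $\Sigma$ be the
strip $\R\times(0,\pi)$. For kernels with $Af$ integrable on the group, pairing
with normalized characters shows that
\begin{equation}\label{hat}
\hat f(m,\nu)=\frac4{\pi m}\int_\Sigma F_f\,e^{i\nu\rho}\sin m\theta\,
d\rho\,d\theta\qquad(m\ge1,\ \nu\in\R)
\end{equation}
satisfies $\widehat{f*f'}=\hat f\hat f'$.

The next lemma reduces $A$ to a transform in the plane. Put
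$\omega=\rho+i\theta$. The map $z(\omega)=-\sinh^2(\omega/2)$ takes $\Sigma$
conformally onto the complement of two real rays, and
$d\rho\,d\theta=d^2z/|z(z-1)|$. Let
\[
Jg(z)=\frac1{2\pi}\int_\C\frac{g(z')}{|z-z'|}\,d^2z'
\]
be the Riesz potential $(-\Delta)^{-1/2}$. For its standard properties see
\cite[Chapter V]{St}.

\begin{lem}\label{riesz}
Let $f$ be a kernel with $g=yf\in L^p(\C)$ for some $1<p<2$. Then
$B_f(\omega):=Jg(z(\omega))$ is integrable on $\Sigma$, and for almost all
$\theta$
\[
F_f(\rho,\theta)=\int_{-\infty}^\rho B_f(\rho'+i\theta)\,d\rho' .
\]
\end{lem}
\begin{proof}
By the Hardy--Littlewood--Sobolev inequality, $J|g|\in L^r(\C)$ for some
$2<r<\infty$. The function $1/|z(z-1)|$ lies in the dual space. So
$J|g|(z(\omega))$ is integrable on $\Sigma$, which justifies the use of Fubini's
theorem below.

Fix $\theta$, identify the plane of $a$ and $b$ with $\C$, and take
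$a=e^{-\omega/2}$, $b=e^{\omega/2}$. Let $\tau\in\C$ be the projection of $t$ to
this plane. Introduce
\[
\alpha=t\cdot a,\qquad\beta=t\cdot b,\qquad\sigma=|t|^2+\tfrac12\cosh\rho .
\]
The cross ratio of the four points is given by
\[
|z|^2=(\sigma-\tfrac12\cos\theta)^2-(\alpha-\beta)^2,\quad
|z-1|^2=(\sigma+\tfrac12\cos\theta)^2-(\alpha+\beta)^2 .
\]
These expressions do not involve $\rho$. Since
$d\alpha\,d\beta=\sin\theta\,d^2\tau$, we get
\begin{gather*}
F_f=\frac1\pi\int d\alpha\,d\beta\int_{\sigma_0}^\infty f\,d\sigma,\\
\sigma_0=\frac{e^\rho\alpha^2+e^{-\rho}\beta^2-2\alpha\beta\cos\theta}
{\sin^2\theta}+\frac{\cosh\rho}2 .
\end{gather*}
Only the lower limit depends on $\rho$, and it tends to $\infty$ as
$\rho\to-\infty$. On the boundary $\sigma=\sigma_0$ the four points lie in $\C$,
and $z=\tau^2-\sinh^2(\omega/2)$. One has
$e^\rho\alpha^2-e^{-\rho}\beta^2=-\sin\theta\,\Im\tau^2$, so
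\[
\sin\theta\,\frac{\partial\sigma_0}{\partial\rho}
=-\Im\tau^2+\tfrac12\sinh\rho\sin\theta=-y .
\]
Substituting $\sigma=\sigma_0(\rho')$ shows that $F_f$ is the integral from
$-\infty$ to $\rho$ of
\begin{equation}\label{B}
\frac1\pi\int_\C g\big(\tau^2-\sinh^2(\omega/2)\big)\,d^2\tau .
\end{equation}
The two-to-one substitution $\tau\mapsto\tau^2$ identifies \eqref{B} with
$B_f(\omega)$.
\end{proof}

\section{The Periods}\label{spectral}

For odd $m\ge1$ define
\begin{equation}\label{S}
S(m,\nu)=\int_0^\infty\frac{\rho\,e^{-m\rho}\sin\nu\rho}{\cosh\rho}\,d\rho
=4\nu\sum_{j\ge0}\frac{(-1)^j(m+2j+1)}{((m+2j+1)^2+\nu^2)^2}.
\end{equation}
The series shows that $S$ is holomorphic for $|\Im\nu|<2$, and that
\begin{equation}\label{bound}
S(m,\nu)=O\Big(\frac{|\nu|}{m^2+|\nu|^2}\Big)\qquad(|\Im\nu|\le1).
\end{equation}

\begin{lem}\label{eigen}
$Ak$ is integrable. One has $\hat k=16S/(m\nu)$ for odd $m$, and $\hat k=0$ for
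even $m$.
\end{lem}
\begin{proof}
The function $yk=-\Im\big(1/(\bar z(z-1))\big)$ lies in $L^p$ for $1<p<2$. Put
$c=\cosh(\omega/2)$ and $d=\sinh(\omega/2)$. Use partial fractions and the formula
\[
\frac1\pi\int_{|\tau|<T}\frac{d^2\tau}{(\bar\tau-\bar u)(\tau-v)}
=\log\frac{T^2}{|u-v|^2}+o(1)
\]
to obtain
\[
\frac1\pi\int_\C\frac{d^2\tau}{(\bar\tau^2-\bar d^2)(\tau^2-c^2)}
=\frac1{\bar dc}\log\Big|\frac{c+d}{c-d}\Big|
=\frac{2\rho}{\sinh\rho-i\sin\theta}.
\]
By \eqref{B},
\[
B_k=\frac{-2\rho\sin\theta}{\sinh^2\rho+\sin^2\theta}
=\frac{-4\rho}{\cosh\rho}\sum_{m\ \rm odd}e^{-m|\rho|}\sin m\theta .
\]
This is odd in $\rho$, so by Lemma \ref{riesz} $F_k$ is bounded and decays
exponentially. Now integrate by parts in \eqref{hat}.
\end{proof}

\begin{prop}\label{formula}
Put
\[
Q(m,\nu)=\frac{16}{((m-1)^2+\nu^2)((m+1)^2+\nu^2)} .
\]
For $n\ge5$, with sums over odd $m\ge1$,
\begin{align}
P(C_n)&=\frac1{8\pi}\sum_m\int_\R m^2\nu^2(m^2+\nu^2)\,\hat k^n\,d\nu,\label{PC}\\
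P(G_n)&=\frac1{8\pi}\sum_m\int_\R m^2\nu^2(m^2+\nu^2)\,\hat k^n\,Q\,d\nu.\label{PG}
\end{align}
\end{prop}
\begin{proof}
Write $g_j=yk_j$, $F_j=F_{k_j}$ and $B_j=B_{k_j}$. For $j\ge2$ we have
$g_j\in L^2$, because $P(C_{2j})$ is finite. That Feynman integral remains finite
after inserting $|z|^\epsilon$ for small $\epsilon>0$. Indeed, on a resolution of
singularities its integrand and $|z|^2$ are locally monomials times units, so
convergence is an open condition on $\epsilon$. H\"older's inequality now gives
$g_j\in L^p$ for $p<2$ close to $2$. Thus Lemma \ref{riesz} applies, and
$B_j=\partial_\rho F_j$.

The gradient of $Jg$ is, up to sign, the vector of Riesz transforms of $g$. By
Plancherel's theorem and the conformal invariance of the Dirichlet integral,
\[
\int_\C g_2\,g_{n-2}\,d^2z=\int_\Sigma\nabla B_2\cdot\nabla B_{n-2}\,
d\rho\,d\theta .
\]
The functions $B_j$ extend to the cylinder $\R\times\R/2\pi\Z$ and are odd in
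$\theta$. By \eqref{hat}, the coefficient of $\sin m\theta$ in $B_j$ has Fourier
transform $-\frac12im\nu\hat k^j$. So \eqref{pairing} and Parseval's formula give
\eqref{PC}.

The function $yq$ is not square integrable, so \eqref{PG} needs a separate
argument. By \eqref{bound}, the inversion formula
\begin{equation}\label{inv}
F_n=\frac1{4\pi}\sum_m m\sin m\theta\int_\R e^{-i\nu\rho}\,\hat k^n\,d\nu
\end{equation}
represents $F_n$ as a $C^4$ function whose derivatives are $O(e^{-|\rho|})$. It is
even in $\rho$ and odd in $\theta$. Hence $B_n=O(|\omega|^2)$ at $\omega=0$.

Let $h=y/|z|$, so that $-\Delta h=y/|z|^3$ away from $0$. Taking Fourier
transforms of $y/|z|^3=-\partial_y|z|^{-1}$ and $y/|z|^2=\partial_y\log|z|$ shows
that $J(y/|z|^3)=yq$, as a principal value. On functions odd in $y$, the operator
$J$ has the positive symmetric kernel $(|z-z'|^{-1}-|z-\bar z'|^{-1})/2\pi$ on
the upper half plane. Tonelli's theorem therefore gives the first equality in
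\[
\int_\C g_n\,yq\,d^2z=-\int_\Sigma B_n\,\Delta h\,d\rho\,d\theta
=\int_\Sigma\Delta F_n\,\partial_\rho h\,d\rho\,d\theta .
\]
Here $h$ is viewed as a function of $\omega$. The second equality is integration
by parts. There are no boundary terms, since $h$ is bounded,
$\nabla h=O(1+1/|\omega|)$, and $h$ and $B_n$ vanish for $\theta=0,\pi$.

The function $h=-\Im\big(\sinh(\omega/2)/\sinh(\bar\omega/2)\big)$ is odd in
$\rho$. For $\rho>0$ a geometric series gives
\[
h=-\sum_{m\ge1}\big(e^{-(m-1)\rho}-e^{-(m+1)\rho}\big)\sin m\theta .
\]
Thus $\partial_\rho h$ is integrable on $\Sigma$, and its $m$-th sine coefficient
has Fourier transform
\[
\frac{2(m-1)^2}{(m-1)^2+\nu^2}-\frac{2(m+1)^2}{(m+1)^2+\nu^2}
=-\tfrac12m\nu^2Q .
\]
Inserting \eqref{inv} gives \eqref{PG}.
\end{proof}

\section{Fourth Roots of Unity}\label{roots}

This section contains the polylogarithmic integrations. The method is standard
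(cf.\ \cite{Br2}), but we must keep track of the weights and of factors of $i$.

Write $I(a_0;a_1,\dots,a_r;a_{r+1})$ for the iterated integral of the forms
$dt/(t-a_j)$ along the segment from $a_0$ to $a_{r+1}$, with the usual shuffle
regularization at $0$ and $1$. It satisfies \cite[Theorem 2.1]{Go}
\begin{equation}\label{dI}
dI=\sum_{j=1}^rI(a_0;a_1,\dots,\widehat{a_j},\dots,a_r;a_{r+1})\,
d\log\frac{a_{j+1}-a_j}{a_{j-1}-a_j},
\end{equation}
where differences which vanish identically are omitted. Let $M=\{0,\pm1,\pm i\}$.
For $0<X<1$ let $\sL_w(X)$ be the span of the functions
$c\,I(0;a_1,\dots,a_r;X)$ with $a_j\in M$ and $c\in\sZ_{w-r}$. Weights add under
products. Integration against $d\log(X-a)$, $a\in M$, raises the weight by one,
and regularized values at $0$ and $1$ lie in $\sZ_w$.

\begin{lem}\label{hyper}
\begin{itemize}
\item[(i)] If $a_1,\dots,a_{r-1}\in M$ and $b\in\{1,X\}$, then
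$I(0;a_1,\dots,a_{r-1},\pm iX;b)\in\sL_r(X)$.
\item[(ii)] If $a_1,\dots,a_r\in M\cup\{\pm1/Y\}$, then
$I(0;a_1,\dots,a_r;Y)\in\sL_r(Y)$.
\end{itemize}
\end{lem}
\begin{proof}
Apply \eqref{dI} and induct on $r$. Every difference which occurs is a rational
function whose zeros and poles lie in $M\cup\{\infty\}$. So the assertions hold
up to an additive constant. In (i) the limit at $X=1$ lies in $\sZ_r$. In (ii)
the regularized value at $Y=0$ is zero.
\end{proof}

Let $E_j(s)$ be the $j$-fold convolution of $s/\cosh s$ on $[0,\infty)$, with
$E_0$ the unit mass at $0$. For $j\ge1$ we have $E_j(s)=O(s^{2j-1}e^{-s})$.

\begin{lem}\label{Ej}
Put $X=e^{-s}$. For $j\ge1$,
\[
E_j(s)=\frac{X\,e_j(X)}{1-(-1)^jX^2}\qquad\text{with }e_j\in\sL_{2j-1}(X).
\]
\end{lem}
\begin{proof}
We have $e_1=-2\log X$. With $\epsilon=(-1)^j$,
\begin{align*}
E_{j+1}&=\int_X^1\frac{2Xx\,e_j(x)\log(x/X)}{(1-\epsilon x^2)(x^2+X^2)}\,dx\\
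&=\frac X{1+\epsilon X^2}\int_X^1e_j(x)\log\frac xX\;
d\log\frac{x^2+X^2}{1-\epsilon x^2}.
\end{align*}
The last integral lies in $\sL_{2j+1}(X)$ by Lemma \ref{hyper}(i).
\end{proof}

For a function $W(X,Y)$ and $1\le j\le n$ put
\[
T_j(W)=\iint_{s>t\ge0}E_j(s)\,E_{n-j}(t)\,W(e^{-s},e^{-t})\,ds\,dt .
\]
For $j=n$ this is a single integral with $Y=1$. Call $\psi(X,Y)$ {\it pure of
weight $r$} if it is a rational linear combination of products, of total weight
$r$, of the functions $\log X$, $\log Y$, $\Li_a(\pm XY)$ and $\Li_a(\zeta X)$
with $\zeta^4=1$.

\begin{lem}\label{T}
Let $\psi$ be pure of weight $r$, and let $\epsilon,\epsilon'\in\{1,-1\}$.
Whenever the integrals converge absolutely,
\[
T_j(\psi)\in i^n\sZ_{2n+r},\qquad
T_j(X^\epsilon Y^{\epsilon'}\psi)\in\sZ_{2n+r}.
\]
\end{lem}
\begin{proof}
Let $j<n$. By Lemma \ref{Ej}, $T_j(W)$ is the integral over $0<X<Y<1$ of
\[
e_j(X)\,e_{n-j}(Y)\,W\,\frac{dX}{1-(-1)^jX^2}\,\frac{dY}{1-(-1)^{n-j}Y^2}.
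\]
The form $dX/(1-(-1)^jX^2)$ is $i^j$ times a rational linear combination of the
$d\log(X-a)$, $a\in M$. Its product with $X^{\pm1}$ is such a combination without
the factor $i^j$. The same holds for $Y$, with $n-j$ in place of $j$. The
function $e_je_{n-j}\psi$ has weight $2n-2+r$. Integrate in $X$ using Lemma
\ref{hyper}(ii), and then in $Y$. Each step raises the weight by one. For $j=n$
we integrate a function of weight $2n-1+r$ once.
\end{proof}

\section{The Weight}\label{weight}

Fix $n\ge5$ and write
\[
[R]=\frac1\pi\sum_{m\ \rm odd}\int_\R R(m,\nu)\,S(m,\nu)^n\,d\nu,\qquad
R_0=\frac{m^2+\nu^2}{(m\nu)^{n-2}} .
\]
Lemma \ref{eigen} and Proposition \ref{formula} say that
\begin{equation}\label{bracket}
P(C_n)=2^{4n-3}[R_0],\qquad P(G_n)=2^{4n-3}[R_0Q].
\end{equation}

\begin{lem}\label{residue}
Let $R$ be $R_0Q$, or a linear combination of monomials $m^{-a}\nu^{-b}$ with
$a\ge1$, $1\le b\le n$, $b\equiv n\bmod2$. Put
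$\tilde R(m,\lambda)=i^nR(m,i\lambda)$ and
\[
W_R=\sum_{m\ \rm odd}(XY)^m\Big(\operatorname*{Res}_{\lambda=0}
+2\sum_{\lambda_0>0}\operatorname*{Res}_{\lambda=\lambda_0}\Big)
\tilde R(m,\lambda)\Big(\frac XY\Big)^{\lambda}.
\]
Then
\[
[R]=2^{1-n}\sum_{j=1}^n(-1)^{j+1}\binom njT_j(W_R).
\]
\end{lem}
\begin{proof}
The pole of $R$ at $\nu=0$ has order at most $n$, so $RS^n$ is holomorphic for
$|\Im\nu|<2$. Replace the real line by the average of the two lines
$\Im\nu=\pm\frac12$. By \eqref{S},
\[
S^n=\frac1{(2i)^n}\sum_{j=0}^n(-1)^{n-j}\binom nj
\iint_{s,t\ge0} E_j(s)E_{n-j}(t)\,e^{-m(s+t)+i\nu(s-t)}\,ds\,dt .
\]
On the two lines, the integrals of $Re^{i\nu u}$ over symmetric finite segments
are $O(e^{|u|/2})$, uniformly in $m$ and in the segment. By dominated convergence
we may integrate in $\nu$ and sum over $m$ first. Since $R$ has parity $(-1)^n$
in $\nu$, the regions $s>t$ and $s<t$ contribute equally. For $s>t$, close both
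contours upwards and put $\nu=i\lambda$. The pole at $0$ is enclosed by one
contour, and the poles with $\lambda>0$ by both.
\end{proof}

The function $Q$ is regular at $(m,\nu)=(0,0)$. Write its Taylor series there as
$\sum_{j\ge0}Q_j$, with $Q_j$ homogeneous of degree $2j$. Thus $Q_0=16$. Put
\begin{equation}\label{xi}
\xi_{n,j}=2^{4n-3}[R_0Q_j]\qquad(0\le2j\le n-5).
\end{equation}

\begin{thm}\label{refined}
Let $0\le2N\le n-5$. Then $\xi_{n,j}\in i^n\sZ_{4n-7-2j}$ for $0\le j\le N$, and
\[
P(G_n)-\sum_{j=0}^N\xi_{n,j}\in i^n\sZ_{\le4n-9-2N}+\sZ_{\le3n-1}.
\]
\end{thm}
\begin{proof}
Put $\chi_a(x)=\sum_{m\ \rm odd}x^m/m^a=\frac12(\Li_a(x)-\Li_a(-x))$. For a
monomial $R=m^{-a}\nu^{-b}$ as in Lemma \ref{residue},
\[
W_R=\pm\chi_a(XY)\,\frac{\log^{b-1}(X/Y)}{(b-1)!} .
\]
So Lemma \ref{T} gives
\begin{equation}\label{mono}
[m^{-a}\nu^{-b}]\in i^n\sZ_{2n+a+b-1}.
\end{equation}

Let $R_1$ be the sum of those terms in the Laurent series of $R_0Q$ at the origin
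which have negative degree in both variables. It is a finite sum. The monomials
of $R_0Q_j$ have $a+b=2n-6-2j$, and for $2j\le n-5$ they all have $a,b\ge1$.
Hence \eqref{mono} proves the assertion about $\xi_{n,j}$, and also that
\[
2^{4n-3}[R_1]-\sum_{j=0}^N\xi_{n,j}\in i^n\sZ_{\le4n-9-2N}.
\]

It remains to show $[R_0Q]-[R_1]\in\sZ_{\le3n-1}$. By Lemmas \ref{T} and
\ref{residue}, it suffices to write $W_{R_0Q}-W_{R_1}$ as a sum of integrable
terms $X^{\epsilon}Y^{\epsilon'}\psi$, with $\epsilon,\epsilon'=\pm1$ and $\psi$
pure of weight at most $n-1$. For $R=R_0Q$ we have
\[
\tilde R=\frac{16(\lambda^2-m^2)}
{(m\lambda)^{n-2}\,((m-1)^2-\lambda^2)\,((m+1)^2-\lambda^2)} .
\]
There are three kinds of contribution.

\smallskip\noindent
Step 1. {\it The residue at $\lambda=0$ for $m\ge3$.} Let $r_b(m)$ be the
coefficient of $\lambda^{-b}$ in $\tilde R$, where $1\le b\le n-2$. It is a
rational function of $m$ which vanishes at infinity and has poles only at $0$ and
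$\pm1$. Its polar part at $0$ is the coefficient of $\lambda^{-b}$ in
$\tilde R_1$, and so cancels. The poles at $\pm1$ have order at most $n-b$. With
sums over odd $m\ge3$,
\[
\sum\frac{(XY)^m}{(m-1)^r}=\frac{XY\Li_r(X^2Y^2)}{2^r},\qquad
\sum\frac{(XY)^m}{(m+1)^r}=\frac{\Li_r(X^2Y^2)}{2^rXY}-\frac{XY}{2^r}.
\]
These are multiplied by $\log^{b-1}(X/Y)$, so the weight is at most
$(n-b)+(b-1)=n-1$.

\smallskip\noindent
Step 2. {\it The residue at $\lambda=0$ for $m=1$.} The poles of $\tilde R$ and
$\tilde R_1$ have order at most $n$. We get $XY$ times a polynomial in
$\log(X/Y)$ of degree at most $n-1$.

\smallskip\noindent
Step 3. {\it The residues at $\lambda=m\pm1>0$.} These poles are simple, and they
contribute
\[
4\Big(\frac XY\Big)^{\pm1}\sum_m\frac{(2m\pm1)\,X^{2m}}{(m(m\pm1))^{n-1}} .
\]
The sum is over odd $m\ge1$ for the upper sign and odd $m\ge3$ for the lower
sign. By partial fractions we get a rational linear combination of $XY$,
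$(X/Y)^{\pm1}\chi_r(X^2)$ and $(XY)^{\mp1}\Li_r(X^4)$, with $1\le r\le n-1$.

\smallskip
All the polylogarithms above are pure, by the relation
$\Li_r(x^2)=2^{r-1}(\Li_r(x)+\Li_r(-x))$. Each term has at most logarithmic growth
on $0<X<Y<1$, so its integrals $T_j$ converge absolutely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{bracket}, $\xi_{n,0}=16P(C_n)$. This is positive by \eqref{position}.
Now combine Lemma \ref{comb} with the case $N=0$ of Theorem \ref{refined}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
For $n\ge7$ we have $4n-7>3n-1$, so $P(G_n)$ has weight exactly $4n-7$. Since
$G_n$ has $2n$ loops, its weight drop is $4$. The graph $H_n$ has $2n-1$ loops and
weight $3n-3$, so its weight drop is $n-2$. This proves (i).

For odd $n\ge5$ the component of $P(G_n)$ in $i\sZ_{4n-7}$ is $16P(C_n)\ne0$. So
$P(G_n)\notin\sum_w\sZ_w$, which proves (ii).

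For (iii), fix $j$. If $n\ge2j+7$, the component of $P(G_n)$ of weight $4n-7-2j$
is $\xi_{n,j}$. This is the integral \eqref{PC} with $Q_j$ inserted. Since
$Ak>0$, the function $|\hat k|$ has a strict maximum at $(m,\nu)=(1,0)$, the
trivial character. It decays at infinity by \eqref{bound}. Laplace's method gives
\[
\lim_{n\to\infty}\frac{\xi_{n,j}}{P(C_n)}=Q_j(1,0)=16(j+1),
\]
where we used $Q(m,0)=16/(1-m^2)^2$. Hence $\xi_{n,j}\ne0$ for large $n$.
\end{proof}

\section{Wheels with Two Stars}\label{wheels}

The graph $\Gamma_L$ has a hub $v$, a path $v_0,\dots,v_{L+1}$, spokes from $v$ to
$v_1,\dots,v_{L+1}$, and two further vertices, each adjacent to $v$, $v_0$ and
$v_{L+1}$. It has $2L+8$ edges and $L+4$ loops. As with wheels, one passes from
$\Gamma_L$ to $\Gamma_{L+1}$ by splitting a triangle at the hub. The graph
$\Gamma_1$ is $H_3$ with $a_1$ deleted, so $P(\Gamma_1)=36\zeta(3)^2$.

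Place $v$ at $0$, $v_0$ at $e$ and $v_{L+1}$ at $x$. Define $z$ by $|z|=|x|$ and
$|z-1|=|x-e|$, and put $\Lambda=-\log|z|^2$. By the ladder formula \cite{UD},
integrating over $v_1,\dots,v_L$ gives $\varphi_L/y$, where
\[
\varphi_L=\sum_{j=L}^{2L}\binom jL\frac{\Lambda^{2L-j}}{(2L-j)!}\,\Im\Li_j(z).
\]
Each of the two further vertices gives $\varphi_1/y$. Therefore
\[
P(\Gamma_L)=U(\varphi_L),\qquad
U(h):=\frac2\pi\int_\C\frac{\varphi_1^2\,h}{y\,|z|^2}\,d^2z .
\]
Up to logarithms, $\varphi_1/y$ is bounded by $C/(1+|z|^2)$. So $U(h)$ converges
whenever $h$ has logarithmic growth at $0$, $1$ and $\infty$. In particular
$\Gamma_L$ is primitive divergent \cite[Proposition 5.2]{BEK}.

We use the following facts about single-valued multiple polylogarithms
\cite{Br1,S2}. Let $\sP_w$ be the $\Q$-space of those of total weight $w$, with
multiple zeta values as coefficients. These spaces form a graded ring which is
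stable under conjugation. One has $\Lambda\in\sP_1$ and
$i\varphi_L\in\sP_{2L}$. The image of $\partial_z$ on $\sP_{w+1}$ is
$z^{-1}\sP_w+(z-1)^{-1}\sP_w$. Suppose $f\in\sP_w$ vanishes at $0$ and $1$, and
choose $\Phi\in\sP_{w+1}$ with $\partial_z\Phi=f/(z(z-1))$. Stokes' theorem gives
\begin{equation}\label{sv}
\frac1\pi\int_\C\frac{f\,d^2z}{|z(z-1)|^2}=\Phi(0)-\Phi(1)\in\MZV_{w+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{low}]
Let $V_w$ be the space of rational linear combinations $h$ of the functions
$\Lambda^{w-j}\Im\Li_j$, $1\le j\le w$, such that $ih\in\sP_w$. Define
\[
D(\Lambda^a\Im\Li_j)=\Lambda^a\Im\Li_{j-1}-2a\Lambda^{a-1}\Im\Li_j ,
\]
with the first term omitted for $j=1$. Let $\beta(h)$ be the coefficient of
$\Lambda^{w-1}\Im\Li_1$ in $h$. With $r=|z|$,
\[
r\partial_rh=Dh+\beta(h)\,\frac{\Lambda^{w-1}y}{|z-1|^2}.
\]
The function $Dh$ is the sum of the coefficients of $dz/z$ and $d\bar z/\bar z$
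in $dh$. These coefficients are unique, because multiple polylogarithms are
linearly independent over the rational functions. Hence $DV_w\subset V_{w-1}$.
Note that $D\varphi_1=0$ and $\beta(\varphi_1)=1$.

Let $h\in V_w$ with $w\ge3$. On each nonreal ray, $\varphi_1^2h/r$ tends to zero
at both ends. Integrating its derivative in polar coordinates gives
\[
U(h)-U(Dh)=\frac2\pi\int_\C
\frac{2\Lambda\varphi_1h+\beta(h)\Lambda^{w-1}\varphi_1^2}{|z(z-1)|^2}\,d^2z .
\]
The denominator $y$ has disappeared. By \eqref{sv} the right side lies in
$\MZV_{w+4}$. Iterating,
\[
U(\varphi_L)-U(D^{2L-2}\varphi_L)\in\sum_{w=7}^{2L+4}\MZV_w .
\]

The two terms of $D$ commute. By the binomial theorem, the coefficients of
$\Im\Li_2$ and $\Lambda\Im\Li_1$ in $D^{2L-2}\varphi_L$ are the coefficients of
$t^L$ in $(1+t)^2(t-1)^{2L-2}$ and $(1+t)(t-1)^{2L-2}$ respectively. They equal
$2c_L$ and $c_L$, where $c_L=\frac{(-1)^{L-1}}L\binom{2L-2}{L-1}$. So
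$D^{2L-2}\varphi_L=c_L\varphi_1$. Finally
$U(\varphi_1)=P(\Gamma_1)=36\zeta(3)^2$.
\end{proof}

\section{Triangles and beyond}\label{beyond}

The proof shows why the double triangle conjecture holds up so well at low loop
order. The rational function $R_0Q$ has poles of order $n-2$ along $m=0$ and
$\nu=0$, and simple poles along the four lines $m\pm i\nu=\pm1$. Where two simple
lines meet a multiple one, the weight is at most $3n-1$, as the conjecture
predicts. One of these points is $(1,0)$, and $\hat k(1,0)=6\zeta(3)$ is the
period of $K_5$. The two multiple lines meet at the origin, which contributes
weight $4n-7$. This overtakes $3n-1$ only at $14$ loops.

Our identities are between real numbers. We have not lifted them to the graph
motive of \cite{BEK}, and doing so would remove the hypothesis \eqref{W} from the
Hodge-theoretic form of Corollary \ref{maincor}. There is a natural candidate for
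the piece of highest weight. Contracting $a_0a_n$ and $b_0b_n$ in $G_n$, and
deleting $a_0b_0$ and $a_nb_n$, gives $C_n$. So the leading term of $P(G_n)$
should come from a boundary face of the motive.

The coaction conjecture of \cite{PS} remains open. It predicts that every
homogeneous component of $P(G_n)$ is a rational linear combination of $\phi^4$
periods. Theorem \ref{main} confirms this for the leading component when $n\ge7$.
The numbers $\xi_{n,j}$ with $j\ge1$ give further explicit tests. We also do not
know whether Theorem \ref{low} has an analogue for $\phi^4$ graphs, since the hub
of $\Gamma_L$ has unbounded valence.

\begin{thebibliography}{99}
\bibitem{BEK} S. Bloch, H. Esnault, D. Kreimer, {\it On motives associated to
graph polynomials}, Comm. Math. Phys. 267 (2006), 181--225.
\bibitem{BK} D. Broadhurst, D. Kreimer, {\it Knots and numbers in $\phi^4$ theory
to 7 loops and beyond}, Int. J. Mod. Phys. C 6 (1995), 519--524.
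\bibitem{Br1} F. Brown, {\it Polylogarithmes multiples uniformes en une
variable}, C. R. Math. Acad. Sci. Paris 338 (2004), 527--532.
\bibitem{Br2} F. Brown, {\it The massless higher-loop two-point function}, Comm.
Math. Phys. 287 (2009), 925--958.
\bibitem{BS1} F. Brown, O. Schnetz, {\it A K3 in $\phi^4$}, Duke Math. J. 161
(2012), 1817--1862.
\bibitem{BS2} F. Brown, O. Schnetz, {\it Modular forms in quantum field theory},
Commun. Number Theory Phys. 7 (2013), 293--325.
\bibitem{BS3} F. Brown, O. Schnetz, {\it Single-valued multiple polylogarithms
and a proof of the zig-zag conjecture}, J. Number Theory 148 (2015), 478--506.
\bibitem{BY} F. Brown, K. Yeats, {\it Spanning forest polynomials and the
transcendental weight of Feynman graphs}, Comm. Math. Phys. 301 (2011), 357--382.
\bibitem{De} P. Deligne, {\it Le groupe fondamental unipotent motivique de
${\mathbb G}_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES 112 (2010),
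101--141.
\bibitem{DIS} S. Derkachov, A. Isaev, L. Shumilov, {\it Conformal triangles and
zig-zag diagrams}, Phys. Lett. B 830 (2022), 137150.
\bibitem{Do} V. Dobrev, G. Mack, V. Petkova, S. Petrova, I. Todorov, {\it
Harmonic Analysis on the $n$-Dimensional Lorentz Group and Its Application to
Conformal Quantum Field Theory}, Lecture Notes in Physics 63, Springer, 1977.
\bibitem{Go} A. Goncharov, {\it Multiple polylogarithms and mixed Tate motives},
arXiv:math/0103059.
\bibitem{GKK} N. Gromov, V. Kazakov, G. Korchemsky, {\it Exact correlation
functions in conformal fishnet theory}, JHEP 08 (2019), 123.
\bibitem{PS} E. Panzer, O. Schnetz, {\it The Galois coaction on $\phi^4$
periods}, Commun. Number Theory Phys. 11 (2017), 657--705.
\bibitem{S1} O. Schnetz, {\it Quantum periods: a census of
$\phi^4$-transcendentals}, Commun. Number Theory Phys. 4 (2010), 1--47.
\bibitem{S2} O. Schnetz, {\it Graphical functions and single-valued multiple
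polylogarithms}, Commun. Number Theory Phys. 8 (2014), 589--675.
\bibitem{St} E. Stein, {\it Singular Integrals and Differentiability Properties
of Functions}, Princeton University Press, 1970.
\bibitem{UD} N. Usyukina, A. Davydychev, {\it Exact results for three- and
four-point ladder diagrams with an arbitrary number of rungs}, Phys. Lett. B 305
(1993), 136--143.
\end{thebibliography}

\end{document}
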